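\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A speed limit for fully localised solitary waves]{Nonexistence of fully localised solitary water waves above the minimum phase speed for weak surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{76B15, 76B25, 76B45}
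\keywords{Water waves, Solitary waves, Nonexistence, Complex scaling}

\begin{abstract}
On water of finite depth with weak surface tension the minimum linear phase speed $c_0$ is smaller than the speed of long waves, and fully localised solitary waves of Davey--Stewartson type exist at speeds just below $c_0$. We prove that the three-dimensional water-wave equations have no fully localised solitary wave with speed between these two values. It follows that for every positive Bond number such waves travel no faster than $c_0$, and this bound is sharp. We assume decay of order $|X|^{-1-\delta}$, but no smallness, sign or symmetry.

The absence of radiation is propagated along the complex dispersion curve from the resonant wave numbers to the origin. There the far field obeys a complex Korteweg--de Vries equation, and the sign of the dipole moment of the wave yields a contradiction.
\end{abstract}

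\maketitle

\section{Introduction}

\subsection{Background}
We study steady three-dimensional gravity-capillary waves on an irrotational fluid of finite depth. Choose units in which depth and gravity equal one, write $X=(x,y)$ and $\nabla=(\partial_x,\partial_y)$, and let $\Omega=\{0<z<1+\eta(X)\}$. A wave moving in the $x$-direction with speed $c>0$ is a solution of
\begin{equation}\label{ww}
\begin{aligned}
\nabla^2\varphi+\varphi_{zz}&=0 &&\text{in }\Omega,\\
\varphi_z&=0 &&\text{at }z=0,\\
\varphi_z-\nabla\eta\cdot\nabla\varphi&=-c\eta_x &&\text{at }z=1+\eta,\\
\eta-c\varphi_x+\tfrac12(|\nabla\varphi|^2+\varphi_z^2)&=\beta\,\nabla\cdot\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}} &&\text{at }z=1+\eta,
\end{aligned}
\end{equation}
where $\beta>0$ is the Bond number. By a \emph{fully localised solitary wave} we mean a nontrivial solution for which $\inf(1+\eta)>0$, $\eta\in C_{\mathrm b}^{2,\delta}(\R^2)$, $(\nabla\varphi,\varphi_z)\in C^{1,\delta}_{\mathrm b}(\overline\Omega)$ and
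\begin{equation}\label{decay}
|\eta|+|\nabla\varphi|+|\varphi_z|=O(|X|^{-1-\delta}),\qquad |X|\to\infty,
\end{equation}
for some $\delta\in(0,1)$. These are the power rates which make the energy finite.

Linear waves with wave number $q$ have phase speed
\[
v(q)=(1+\beta q^2)^{\frac12}\Big(\frac{\tanh q}{q}\Big)^{\frac12},
\]
and we set $c_0=\min v$. For strong surface tension ($\beta\geq\frac13$) one has $c_0=v(0)=1$. For weak surface tension ($0<\beta<\frac13$), which is the case for water more than a few millimetres deep, $c_0=v(\omega_0)<1$ for some $\omega_0>0$.

The existence theories operate just below $c_0$. Waves of Kadomtsev--Petviashvili (KP) type were found for $\beta>\frac13$ by Groves \& Sun \cite{GS} and Buffoni \emph{et al.} \cite{BGSW} (see Gui \emph{et al.} \cite{Gui} for their stability). Waves of Davey--Stewartson (DS) type were found for $\beta<\frac13$ and on deep water by Buffoni, Groves \& Wahl\'en \cite{BGW,BGW2}. Ehrnstr\"om \& Groves \cite{EG} and Ehrnstr\"om, Groves \& Nilsson \cite{EGN} obtained both types for the full-dispersion KP equation, and the latter paper places these constructions in a general scheme of bifurcation from a global extremum of $v$. The present paper asks whether $c_0$ is only the place where waves are easiest to find, or a true upper limit for their speed.

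A disturbance moving faster than $c_0$ resonates with linear waves and is expected to leave a wake. This expectation is not a proof, since the amplitude of the wake might vanish. Such `embedded' solitary waves do occur in one-dimensional models (see Barrio \emph{et al.} \cite{BGLP}). The nonexistence theorems for three-dimensional waves concern other questions. Craig \cite{Craig} excluded gravity waves of one sign, and Wheeler \cite{Wheeler} showed that deep-water waves must change sign. Lokharu \& Nilsson \cite{LN} recently excluded all fully localised waves for $\beta=0$ by an integral identity, as de Bouard \& Saut \cite{dBS} had done for the KP-II equation. For $\beta>0$ their identity restricts the shape of a wave but not its speed. The range $c\geq1$ is accessible to a short argument of the kind used by Gravejat \cite{Gravejat} for the Gross--Pitaevskii equation, because the resonant wave numbers then accumulate at the origin (Section \ref{sec:decay}). Our subject is the range
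\[
0<\beta<\tfrac13,\qquad c_0<c<1,
\]
in which they do not, and for which we know of no earlier result.

\subsection{Methodology}
Linearising \eqref{ww} gives the dispersion function
\begin{equation}\label{p}
p(k)=(1+\beta q^2)\,q\tanh q-c^2k_1^2,\qquad q^2=k_1^2+k_2^2 .
\end{equation}
In the above range its real zeros are the origin and a compact curve $\Gamma$. They are joined by complex zeros $(k_1,\ii\kappa(k_1))$, where
\[
\kappa(k)=\gamma k-\alpha k^3+O(k^5),\qquad \gamma=\sqrt{1-c^2},\quad\alpha>0,
\]
for small $k>0$. A localised wave does not radiate on $\Gamma$, and we transport this information to the origin.

In Section \ref{sec:analytic} we show that the wave extends holomorphically to a narrow complex cone about the real plane at infinity. In Section \ref{sec:cont} we continue it to the sheared planes $(x+\ii ay,y)$ for all $a<\gamma$. Both steps use complex scaling \cite{AC} and Green's functions of Faddeev type \cite{Faddeev}. The main device is a choice of deformations which fix the real zeros of the deformed dispersion function, so that its inverse depends holomorphically upon the deformation. The outcome resembles the exponential bounds of Froese \& Herbst \cite{FH} for embedded eigenfunctions. The Fourier transform of the wave in $x$ decays like $\ee^{-a|k|y}$ for each $a<\gamma$, and so the mode $\ee^{-\kappa(k)y}$ is absent.

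In Section \ref{sec:kdv} we show that this mode is in fact present for small $k$. This is not a linear matter, because the dipole tail of the wave has the critical size for the Korteweg--de Vries (KdV) equation which governs the region $y\sim k^{-3}$. To leading order the amplitude of the mode is $k\varpi(k^3y)$, where
\begin{equation}\label{volterra}
\varpi(\tau)=d+b\int_0^\tau\!\!\int_0^1 s(1-s)\ee^{-3\alpha s(1-s)\tau'}\varpi(s^3\tau')\,\varpi((1-s)^3\tau')\dd s\dd\tau',
\end{equation}
$b>0$, and $d$ is a multiple of the dipole moment. An integral identity shows that $d>0$, whence $\varpi(\infty)\geq d>0$. (Positivity of a Fourier-space recursion is familiar from blow-up theory, for example in Li \& Sinai \cite{LS}.) The sign is essential: for $d=-6\alpha/b$ equation \eqref{volterra} has the decaying solution $d\ee^{-\alpha\tau}$.

Our result is as follows; its substance is part (i).

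\begin{theorem}\label{main}\hspace{1cm}
\begin{itemize}
\item[(i)] {\bf (The resonant range.)} Suppose that $0<\beta<\frac13$. There is no fully localised solitary wave with speed $c_0<c<1$.
\item[(ii)] {\bf (The speed limit.)} For every $\beta>0$, each fully localised solitary wave satisfies $c\leq c_0$ and $c<1$.
\end{itemize}
\end{theorem}

The waves in \cite{GS,BGW} show that $c_0$ cannot be replaced by a smaller number when $\beta\neq\frac13$ (see Remark \ref{sharp}). We do not decide the endpoint $c=c_0<1$. We also do not treat overhanging waves, or waves of finite energy which fail to satisfy \eqref{decay}.

\section{Formulation and function spaces}

Throughout the paper $(\eta,\varphi)$ is a fully localised solitary wave. By Schauder estimates all derivatives of $\eta$, $\nabla\varphi$ and $\varphi_z$ are bounded, and by interpolation they satisfy \eqref{decay} with a smaller $\delta$. We also use the fact that a $C^{2,\delta}$ solution of this free-boundary problem with surface tension is real-analytic up to the boundary (Craig \& Matei \cite{CM}; see also Morrey \cite[Chapter 6]{Morrey}).

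\begin{lemma}\label{lem:v}
For $\beta\geq\frac13$ the function $v$ is increasing. For $\beta<\frac13$ it has exactly one critical point $\omega_0$ in $(0,\infty)$, and $v''(\omega_0)>0$.
\end{lemma}
\begin{proof}
The derivative $v'(q)$ is a positive multiple of $\beta-f$, where
\[
\frac4f=\frac{s^2(\sinh s+s)}{\sinh s-s},\qquad s=2q.
\]
The ratios $12,20,42,\dots$ of corresponding Taylor coefficients of the numerator and denominator increase. Hence $f'<0$, and $f$ decreases from $\frac13$ to $0$.
\end{proof}

Put $\Phi(X,\zeta)=\varphi(X,(1+\eta)\zeta)$ for $\zeta\in[0,1]$ and $\xi=\Phi|_{\zeta=1}$. Equations \eqref{ww} become
\begin{equation}\label{flat}
\begin{gathered}
\nabla\cdot(\nabla\Phi+P)+\partial_\zeta(\Phi_\zeta+Q)=0,\\
(\Phi_\zeta+Q)|_{\zeta=0}=0,\qquad(\Phi_\zeta+Q)|_{\zeta=1}=-c\eta_x,\\
\eta-\beta\nabla\cdot(\nabla\eta-S)-c\xi_x+B=0,
\end{gathered}
\end{equation}
where
\begin{align*}
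P&=\eta\nabla\Phi-\zeta\Phi_\zeta\nabla\eta, & Q&=-\zeta\nabla\eta\cdot\nabla\Phi+\frac{\zeta^2|\nabla\eta|^2-\eta}{1+\eta}\Phi_\zeta,\\
B&=\big[c\eta_x\varphi_z+\tfrac12(|\nabla\varphi|^2+\varphi_z^2)\big]_{\zeta=1}, & S&=\nabla\eta-\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}},
\end{align*}
and $\varphi_z=\Phi_\zeta/(1+\eta)$, $\nabla\varphi=\nabla\Phi-\zeta\varphi_z\nabla\eta$. We regard
\[
U=(\eta,\nabla\eta,\nabla\Phi,\Phi_\zeta),\qquad N=(P,Q,B,S)
\]
as functions of $X$ with values in the Banach spaces $E=\C^3\times C[0,1]^3$ and $E_1=C[0,1]^3\times\C^3$. Then $N=\NN(U)$, where the map $\NN$ is holomorphic near the origin of $E$ and vanishes there to second order. (For complex vectors $|\nabla\eta|^2$ is read as $\nabla\eta\cdot\nabla\eta$, and so on.)

Consider \eqref{flat} as a linear problem with given $N$ and replace $\nabla$ by $\ii k$. With $w(\zeta)=\cosh q\zeta/\cosh q$ and
\[
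F_1=\int_0^1(\ii k\cdot P\,w-Qw')\dd\zeta,\qquad F_2=-B-\ii\beta k\cdot S,
\]
one finds that
\begin{equation}\label{solve}
\begin{gathered}
p\,\eta=\ii ck_1F_1+q\tanh q\,F_2,\qquad p\,\xi=(1+\beta q^2)F_1-\ii ck_1F_2,\\
\Phi=\xi w+\int_0^1(\mathcal G\,\ii k\cdot P-\mathcal G_{\zeta'}Q)\dd\zeta',\qquad
\mathcal G=\frac{\cosh q\zeta_<\,\sinh q(1-\zeta_>)}{q\cosh q},
\end{gathered}
\end{equation}
where $\zeta_<=\min(\zeta,\zeta')$ and $\zeta_>=\max(\zeta,\zeta')$. The wave therefore satisfies
\begin{equation}\label{eq}
p\,\widehat U=m\,\widehat N\qquad\text{on }\R^2\setminus\{0\},
\end{equation}
where $m(k)\colon E_1\to E$ is holomorphic on $\{k\in\C^2:\cosh q\neq0\}$ and $m(k)=O(|k|^2)$ at the origin. Write $M=m/p$. For large $k$ with $\re q\gtrsim|k|$ one has $|p|\eqsim|k|^3$, $F_1=O(1)$ and $F_2=O(|k|)$ for $|N|\le1$, while the $j$th derivatives of $\mathcal G$ off the diagonal are $O(|k|^{j-1}\ee^{-|\zeta-\zeta'|\re q})$. Thus $M(k)$ is bounded for such $k$.

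For a Banach-space valued function $f$ let $|f|_X$ be its $C^{1,1/2}$-norm on the unit disc centred at $X$. We use the spaces
\[
\BB_s=\Big\{f:\sup_X\jb X^s|f|_X<\infty\Big\},\qquad \BB^1_s=\{f\in\BB_s:\nabla f\in\BB_{s+1}\},
\]
where $\jb X=(1+|X|^2)^{1/2}$. Suppose that an operator-valued symbol $n$ on $\R^2\setminus\{0\}$ satisfies $|\partial^\nu n|\lesssim|k|^{-|\nu|}$ for all $\nu$. A dyadic decomposition gives
\begin{equation}\label{kernel}
|n(\mathrm D)f|_X\lesssim\int_{\R^2}\jb{X-X'}^{-2}|f|_{X'}\dd X',
\end{equation}
since the low-frequency part has kernel $O(\jb X^{-2})$, and the high-frequency part is bounded on H\"older spaces and has a rapidly decaying kernel. In particular $n(\mathrm D)$ maps $\BB_s$ into $\BB_{s'}$ for $0<s'<\min(s,2)$. By Cauchy's estimates this applies to $(1-\chi)M$ when $c<1$ and $\chi\in C_0^\infty(\R^2\setminus\{0\})$ equals $1$ near $\Gamma=\{k\in\R^2\setminus\{0\}:p(k)=0\}$.

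\section{The dipole moment and decay}\label{sec:decay}

Let $\overline P=\iint P\dd\zeta\dd X$ and $\overline B=\int B\dd X$. The next lemma is of Pohozaev type; closely related identities appear in \cite{LN,Wheeler}.

\begin{lemma}\label{lem:dipole}
One has that $\overline P_2=0$ and
\[
\overline P_1+c\overline B=\frac1c\int_\Omega(|\nabla\varphi|^2+\varphi_z^2)+\frac c2\int_{z=0}|\nabla\varphi|^2>0 .
\]
\end{lemma}
\begin{proof}
We integrate over $|X|<R$ and let $R\to\infty$; all lateral boundary terms tend to zero by \eqref{decay}. Let $\mathbf u=(\nabla\varphi,\varphi_z)$. Since $\int_0^1P\dd\zeta=\eta\nabla\xi+\nabla\big(\eta\int_0^1(\Phi-\xi)\dd\zeta\big)$, we have $\overline P=\int\eta\nabla\xi$, and Green's identity gives $c\overline P_1=\int_\Omega|\mathbf u|^2$. This number is positive, for otherwise $\eta_x=0$ and the wave is trivial. The field $\varphi_z\mathbf u-\frac12|\mathbf u|^2\mathbf e_z$ is divergence-free, and its flux density through the surface is $-B$. Hence $\overline B=\frac12\int_{z=0}|\nabla\varphi|^2$.

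Let $L=x\partial_y-y\partial_x$. The field $(L\varphi)\mathbf u-\frac12|\mathbf u|^2(-y,x,0)$ is also divergence-free, so that $\int(BL\eta-c\eta_xL\xi)=0$. Substitute $B$ from the last equation in \eqref{flat}. The gravitational and capillary terms integrate to zero by rotation invariance, leaving
\[
0=\int(\xi_xL\eta-\eta_xL\xi)=\int x\big((\eta\xi_x)_y-(\eta\xi_y)_x\big)=\overline P_2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{super}
The speed satisfies $c<1$.
\end{proposition}
\begin{proof}
Since $N$ is integrable, \eqref{solve} gives $p\widehat\eta=-ck_1\,k\cdot\overline P-|k|^2\overline B+o(|k|^2)$ as $k\to0$. If $c\geq1$, this quadratic form equals $-c(\overline P_1+c\overline B)\neq0$ at $k=(1,\sqrt{c^2-1})$. At a small angle $\theta$ from that direction $|p|\lesssim|k|^2(|\theta|+|k|^2)$. Therefore $|\widehat\eta|\gtrsim(|\theta|+|k|^2)^{-1}$ there for small $k$, which contradicts $\eta\in L^2(\R^2)$.
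\end{proof}

Part (ii) of Theorem \ref{main} thus follows from part (i), and \emph{we henceforth assume that $0<\beta<\frac13$ and $c_0<c<1$}. In polar coordinates $p=q^2(v(q)^2-c^2\cos^2\theta)$. By Lemma \ref{lem:v}, $\Gamma$ is a compact analytic curve on which $\nabla p\neq0$.

\begin{lemma}\label{lem:symbol}
One has that $|\partial^\nu U|\lesssim\jb X^{-s-|\nu|}$ for each $s<2$ and each $\nu$.
\end{lemma}
\begin{proof}
Write $f\in\HH^n_s$ if $\jb X^s|Z^j\partial^\nu f|_X\in L^2(\R^2)$ for all $\nu$ and all products $Z^j$ of $j\le n$ of the vector fields $X_i\partial_l$. We show by induction that $U\in\HH^n_s$ for all $n$ and all $s<1$; the lemma then follows from Sobolev's inequality on dyadic annuli. Since $U\in\HH^0_0$ and $\HH^{n-1}_s\subset\HH^{n}_{s-1}$, at stage $n$ we know that $U\in\HH^n_s$ for some $s>-\delta$. It suffices to deduce that $U\in\HH^n_{s'}$ whenever $0<s'\leq s+\delta$ and $s'<1$.

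Each term in $Z^j\partial^\nu\NN(U)$ has at least two factors which are derivatives of $U$. If one carries $n$ vector fields, another carries none and is $O(\jb X^{-1-\delta})$. Otherwise the inductive hypothesis applies to all of them. In both cases we obtain $N\in\HH^n_{s'+1}$.

The commutator of $X_i\partial_l$ with a multiplier of the type in \eqref{kernel} is of the same type. Hence \eqref{kernel} and Young's inequality show that $(1-\chi)(\mathrm D)U=((1-\chi)M)(\mathrm D)N$ lies in $\HH^n_{s'}$. On $\supp\chi$ the transformed vector fields span all derivatives in $k$, so \eqref{solve} shows that $p\chi\widehat\eta$ and $p\chi\widehat\xi$ lie in $H^{n+s'+1}(\R^2)$. Their traces on $\Gamma$ vanish because $\chi\widehat\eta,\chi\widehat\xi\in L^2$. Taking $p$ as a local coordinate and using Hardy's inequality (cf.\ Agmon \cite{Agmon}), we find that $\chi\widehat\eta,\chi\widehat\xi\in H^{n+s'}$. By \eqref{solve} this gives $\chi(\mathrm D)U\in\HH^n_{s'}$.
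\end{proof}

\begin{remark}\label{sharp}
For $c<c_0$ the rate \eqref{decay} is automatic, by the method of Bona \& Li \cite{BL}. Suppose only that $u(X)=|U|_X$ lies in $L^2\cap L^\infty$, as it does (by elliptic regularity) for the waves in \cite{GS,BGW}. Now $\Gamma$ is empty, so \eqref{kernel} gives $u\lesssim\jb\cdot^{-2}*u^2$. Multiplying by $\min(\jb X,n)^{3/4}$ and using $\jb\cdot^{-5/4}\in L^2$ and the smallness of $\|u\|_{L^2(|X|>R)}$, one obtains a bound independent of $n$. Thus $u\lesssim\jb X^{-3/4}$, and one further iteration gives \eqref{decay}.
\end{remark}

\section{Analyticity at infinity}\label{sec:analytic}

\subsection{Cut-offs in complex coordinates}
The flux $J=\int_0^1(\nabla\Phi+P)\dd\zeta-c\eta(1,0)$ is divergence-free, so $J=\nabla^\perp\Psi$. We normalise $\Phi$ and $\Psi$ to vanish at infinity. Let $\psi(X)$ be a smooth cut-off function. Substitution shows that $(\psi\eta,\psi\Phi)$ solves the linear problem \eqref{flat} with $N$ replaced by $\psi N+N^\psi$, where
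\begin{align*}
P^\psi&=-\Phi\nabla\psi+\Psi\nabla^\perp\psi, & Q^\psi&=-\nabla\psi\cdot\Big(\int_0^\zeta(\nabla\Phi+P)\dd\zeta'-\zeta J\Big),\\
B^\psi&=c\xi\psi_x+\beta\nabla\psi\cdot(\nabla\eta-S), & S^\psi&=\eta\nabla\psi .
\end{align*}
The vector corresponding to $U$ is $\psi U+U^\psi$, where $U^\psi=(0,\eta\nabla\psi,\Phi\nabla\psi,0)$.

For $X_0\in\R^2$ and $A\in\mathrm{GL}_2(\C)$ let $U_A(X)=U(X_0+AX)$ wherever this is defined by holomorphic extension. All the above formulae remain valid with $\nabla$ replaced by $A^{-T}\nabla$. Write $p_A(k)=p(A^{-T}k)$, and similarly $m_A$, $M_A$. If $U_A$ is defined and decays on $\supp\psi$, then $V=\psi U_A$ satisfies
\begin{equation}\label{cut}
p_A\,(V+U_A^\psi)^{\wedge}=m_A\,(\NN(V)+F_A)^\wedge\qquad\text{on }\R^2\setminus\{0\},
\end{equation}
where $F_A=N_A^\psi+\psi\NN(U_A)-\NN(\psi U_A)$. The terms $U_A^\psi$ and $F_A$ involve the wave only in the transition region of $\psi$.

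\subsection{A left inverse}
We call $A$ \emph{regular} if
\begin{itemize}
\item[(a)] $\re(z_1^2+z_2^2)>0$ and $\re(\gamma^2z_1^2+z_2^2)>0$ for $z=A^{-T}k$, $k\in\R^2\setminus\{0\}$;
\item[(b)] $p_A$ has exactly four zeros $k^1$, $k^2$, $k^3=-k^1$, $k^4=-k^2$ in $\R^2\setminus\{0\}$, and they are nondegenerate as zeros of a map $\R^2\to\C$.
\end{itemize}
The regular matrices form an open set. Given one, choose $\chi\in C_0^\infty(\R^2\setminus\{0\})$ equal to $1$ near the zeros. Choose also $\theta_j\in C_0^\infty(\R^2\setminus\{0\})$ with $\sum\theta_j=1$ on $\supp\chi$, such that $\theta_j=1$ near $k^j$ and $\theta_j=0$ near the other zeros. Define
\[
(\mathcal R_Af)^\wedge=\sum_{j=1}^4\theta_j\frac{\widehat f-\widehat f(k^j)}{p_A},\qquad
T_A=((1-\chi)M_A)(\mathrm D)+\mathcal R_A\,(\chi m_A)(\mathrm D).
\]
By (a), the estimate \eqref{kernel} applies to the first term.

\begin{lemma}\label{lem:T}
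Let $1<\sigma<s<2$ and let $A$ be regular.
\begin{itemize}
\item[(i)] The operators $\mathcal R_A\colon\BB_{\sigma+1}\to\BB_\sigma$ and $T_A\colon\BB_{\sigma+1}+\BB^1_s\to\BB_\sigma$ are bounded, locally uniformly in $A$. They are holomorphic along any holomorphic family of regular matrices for which the points $k^j$ do not move.
\item[(ii)] If $V\in\BB_\sigma$, $F\in\BB_{\sigma+1}+\BB^1_s$ and $p_A\widehat V=m_A\widehat F$ on $\R^2\setminus\{0\}$, then $V=T_AF$.
\end{itemize}
\end{lemma}
\begin{proof}
Write the inverse Fourier transform of $\theta_j/p_A$ as $\ee^{\ii k^j\cdot X}g_j(X)$. Since $|\partial^\nu(1/p_A)|\lesssim|k-k^j|^{-1-|\nu|}$ on $\supp\theta_j$, we have $|g_j|\lesssim\jb X^{-1}$ and $|\nabla g_j|\lesssim\jb X^{-2}$. Now
\[
\mathcal R_Af(X)=\sum_j\int\ee^{\ii k^j\cdot(X-X')}\big(g_j(X-X')-g_j(X)\big)f(X')\dd X',
\]
and splitting the integral at $|X'|=\frac12|X|$ bounds it by $\jb X^{-\sigma}\|f\|_{\BB_{\sigma+1}}$. Its derivatives obey the same bound because $\mathcal R_Af$ is band-limited. The operator $(\chi m_A)(\mathrm D)$ preserves $\BB_{\sigma+1}$, and maps $\BB^1_s$ into it since $0\notin\supp\chi$. When the $k^j$ are fixed, $\theta_j/p_A$ is pointwise holomorphic in the parameter and locally dominated by an integrable function. This proves (i).

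In (ii) the function $\chi m_A\widehat F=p_A\chi\widehat V$ is continuous. It vanishes at each $k^j$, since $\widehat V$ is (weakly) square integrable and $1/p_A$ is not. Hence $\widehat V$ and $(T_AF)^\wedge$ agree away from the origin, and both lie in $L^2$.
\end{proof}

\subsection{Small deformations}
On $\Gamma$ one has $k\cdot\nabla p=q^3(v^2)'(q)$. This function has exactly four zeros on $\Gamma$, all simple, at $q=\omega_0$, $\cos\theta=\pm c_0/c$. The same holds for $\Lambda k\cdot\nabla p$ when $\Lambda$ is a real matrix near $I$; call its zeros $\pm k^1,\pm k^2$, and note that $k^1,k^2$ are linearly independent. Let $z^j(\cdot)$ be an analytic parametrisation of $\Gamma$ with $z^j(0)=k^j$ and $(z^j)'(0)=\Lambda k^j$. For small $t\in\C^2$ define $A(t)$ by
\begin{equation}\label{At}
A(t)^{-T}k^j=z^j(t_j),\qquad j=1,2,
\end{equation}
so that $A(0)=I$ and $A(t)$ is real for real $t$. We write $p_t$ for $p_{A(t)}$, and so on. Then $p_t(\pm k^j)=0$ for all $t$. Let $\mathcal W$ be the set of small $t=r+\ii\tau$ for which $\tau\neq0$ lies in a narrow cone about $\pm(1,1)$. In this subsection $\chi=1$ near all of $\Gamma$.

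\begin{lemma}\label{lem:wedge}
The matrix $A(t)$ is regular for $t\in\mathcal W$, and the norms in Lemma \ref{lem:T}(i) are $O(|\tau|^{-n_0})$ for some $n_0\in\mathbb N$. Moreover there is $\delta_1\in(0,\frac12]$ such that $T_t\colon\BB_s\to\BB_{\delta_1}$ is bounded uniformly over $t\in\mathcal W$ for each $s>2$.
\end{lemma}
\begin{proof}
Let $\Delta(k)$ be the distance from $k$ to $\{\pm k^1,\pm k^2\}$. On compact sets
\[
p_t=p_r+\ii\tau\cdot\nabla_rp_r+O(|\tau|^2\Delta).
\]
The real pair $(p_r,|\tau|^{-1}\tau\cdot\nabla_rp_r)$ vanishes at the four points. It is $C^1$-close to $(p,\pm2^{-1/2}\Lambda k\cdot\nabla p)$, whose only zeros away from the origin are these points, all nondegenerate. Hence
\begin{equation}\label{lower}
|p_t(k)|\gtrsim|\tau|\Delta(k),\qquad k\in\textstyle\bigcup_j\supp\theta_j .
\end{equation}
Elsewhere $p_t$ has no real zeros other than $0$, and the first assertion follows from the proof of Lemma \ref{lem:T}.

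For the second it suffices to show that $|g_j|\lesssim\jb X^{-\delta_1}$ uniformly. Localise near a point of $\Gamma$ and rotate the coordinates so that $\partial_{k_1}p\neq0$ there. By the Weierstrass preparation theorem $p_t$ is a nonvanishing multiple of $k_1-h_t(k_2)$, where $h_t$ is holomorphic in $(t,k_2)$ and real for real arguments. The corresponding part of the kernel is therefore the convolution of a uniformly Schwartz function with
\[
\operatorname{sgn}(x)\int\psi_1(k_2)\,\mathbf 1_{\{x\im h_t>0\}}\ee^{-x\im h_t}\,\ee^{\ii(x\re h_t+yk_2)}\dd k_2,
\]
where $\psi_1\in C_0^\infty(\R)$. We have $|\partial_{k_2}\im h_t|\lesssim|\tau|$. By \eqref{lower}, $|\im h_t|$ is at least a constant times $|\tau|$ times the distance from $k_2$ to a set of four points. The amplitude of the oscillatory integral thus has uniformly bounded variation. A compact analytic curve contains no segment, so we may assume that some derivative of $h_0$ of order $l\geq2$ has no zeros on $\supp\psi_1$. Van der Corput's lemma \cite[Chapter VIII]{Stein} bounds the integral by $\jb x^{-1/l}$ for $|y|\lesssim|x|$, and an integration by parts bounds it by $\jb y^{-1}$ otherwise.
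\end{proof}

\begin{proposition}\label{cone}
There are $\delta_0,R_0>0$ such that $U$, $\Phi$ and $\Psi$ extend holomorphically to
\[
\mathcal C=\{Z\in\C^2:|\re Z|>R_0,\ |\im Z|<\delta_0|\re Z|\},
\]
where $U=O(|Z|^{-7/4})$ and $\Phi,\Psi=O(|Z|^{-3/4})$.
\end{proposition}
\begin{proof}
Put $\sigma=\frac74$ and $s=2-\frac14\delta_1$. Take $X_0=0$ and $\psi=\psi_0(|X|/R)$, where $\psi_0=0$ on $(-\infty,1]$ and $\psi_0=1$ on $[2,\infty)$. By Lemma \ref{lem:symbol}, $V_r=\psi U_{A(r)}$ is a smooth function of the small real parameter $r$ with values in $\BB^1_s$, and its norm tends to zero as $R\to\infty$. We fix $R$ large. The terms $U_t^\psi$ and $F_t$ have compact support, so they are holomorphic near $t=0$ by the local analyticity of the wave. For $t\in\mathcal W$ we solve
\[
\mathcal F_t(V):=V+U_t^\psi-T_t(\NN(V)+F_t)=0,\qquad V\in\BB_\sigma .
\]

\emph{An approximate solution.} Let $n=7n_0$ and
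\[
V_t^0=\sum_{|\nu|\leq n}\frac{(\ii\tau)^\nu}{\nu!}\partial_r^\nu V_r,\qquad Y_t=V^0_t+U^\psi_t,\qquad G_t=\NN(V^0_t)+F_t .
\]
The expressions
\[
(1-\chi)(\mathrm D)Y_t-((1-\chi)M_t)(\mathrm D)G_t,\qquad(\chi p_t)(\mathrm D)Y_t-(\chi m_t)(\mathrm D)G_t
\]
take values in $\BB_\sigma$ and $\BB_{\sigma+1}$ respectively. They are holomorphic functions of $(t,V_t^0)$, with $t$ in a full neighbourhood of $0$ and $V_t^0\in\BB^1_s$, and by \eqref{cut} they vanish at $(r,V_r)$ for all real $r$. Taylor's theorem shows that they are $O(|\tau|^{n+1})$. Since $\mathcal R_t(\chi p_t)(\mathrm D)Y_t=\chi(\mathrm D)Y_t$, it follows that
\[
\|\mathcal F_t(V^0_t)\|_{\BB_\sigma}\lesssim|\tau|^{n+1-n_0}.
\]

\emph{The linearisation.} Let $\mathcal K=T_t\,\mathrm d\NN[V^0_t]$. Multiplication by $\mathrm d\NN[V_t^0]$ gains $s$ powers of decay and has small norm. By the uniform bound in Lemma \ref{lem:wedge}, $\mathcal K$ is a contraction on $\BB_{\delta_1}$. By the other bound in that lemma, $\mathcal K$ maps $\BB_{\delta_1}\to\BB_{1+\delta_1/2}\to\BB_\sigma$, each time with norm $O(|\tau|^{-n_0})$. The formula
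\[
(I-\mathcal K)^{-1}=I+\mathcal K+\mathcal K^2(I-\mathcal K)^{-1}
\]
shows that $\mathrm d\mathcal F_t[V_t^0]$ has an inverse on $\BB_\sigma$ of norm $O(|\tau|^{-2n_0})$. Also $\mathrm d^2\mathcal F_t=O(|\tau|^{-n_0})$.

\emph{The solution.} For small $\tau$ the contraction principle gives a zero $V_t$ of $\mathcal F_t$ at distance $O(|\tau|^{n+1-3n_0})$ from $V^0_t$. It is unique within a distance comparable to $|\tau|^{3n_0}$, and the linearisation at $V_t$ is invertible. The implicit-function theorem and Lemma \ref{lem:T}(i) show that $V_t$ is holomorphic in $\mathcal W$, and $V_t\to V_r$ uniformly as $\tau\to0$. By the edge-of-the-wedge theorem \cite{Rudin}, $r\mapsto V_r\in\BB_\sigma$ extends holomorphically to a neighbourhood of $0$ in $\C^2$.

For $|X|\geq2R$ we have $V_r(X)=U(A(r)X)$. By \eqref{At} the map $t\mapsto A(t)X$ is biholomorphic near $t=0$ unless $X$ is orthogonal to $\Lambda k^1$ or $\Lambda k^2$. For $X$ outside a conic neighbourhood of these directions, $U$ thus extends to a complex ball about $X$ of radius comparable to $|X|$, with the stated bound. The remaining directions are covered by a second choice of $\Lambda$: move $k^1,k^2$ slightly along $\Gamma$, so that the tangent directions change, and let $\Lambda$ map them to tangent vectors near $k^1,k^2$. Finally, $\Phi$ and $\Psi$ are obtained by integrating their gradients along rays from infinity.
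\end{proof}

\section{Continuation along the dispersion curve}\label{sec:cont}

Define the complex shears $A_a(x,y)=(x+\ii ay,y)$.

\begin{lemma}\label{lem:shear}
The matrix $A_a$ is regular for $0<a<\gamma$. For $a$ in a compact subset of $(0,\gamma)$ and all sufficiently small $\theta\neq0$, the zeros $k^1,k^2$ belonging to $\ee^{\ii\theta}A_a$ are linearly independent.
\end{lemma}
\begin{proof}
Here $z=(k_1,k_2-\ii ak_1)$, and condition (a) is clear. Let
\[
\varsigma=q(z)^2=(1-a^2)k_1^2+k_2^2-2\ii ak_1k_2 .
\]
A zero of $p_{A_a}$ satisfies $f(\varsigma)=c^2k_1^2$, where
\[
f(\varsigma)=(1+\beta\varsigma)\sqrt\varsigma\tanh\sqrt\varsigma=(1+\beta\varsigma)\sum_{j=0}^\infty\frac{2\varsigma}{\varsigma+(j+\frac12)^2\pi^2}.
\]
If $\varsigma$ lies in an open quadrant with $\re\varsigma>0$, then so do both factors, and $f(\varsigma)$ is not real. Hence $k_1k_2=0$, and $k_1=0$ is impossible. On the axis $k_2=0$ we have
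\[
p_{A_a}=q^2\Big(v(q)^2-\frac{c^2}{1-a^2}\Big),\qquad q=\sqrt{1-a^2}\,|k_1| .
\]
Since $c_0<c/\sqrt{1-a^2}<1$, Lemma \ref{lem:v} yields exactly two zeros with $k_1>0$. At these points $\partial_{k_1}p_{A_a}$ is real and nonzero, with opposite signs, while $\partial_{k_2}p_{A_a}=-2\ii ak_1f'(\varsigma)$ is imaginary and nonzero. This proves (b).

For $\ee^{\ii\theta}A_a$ the equation is $p_{A_a}(\ee^{-\ii\theta}k)=0$. Differentiating at $\theta=0$ gives
\[
\frac{\mathrm dk_2}{\mathrm d\theta}=-\frac{\partial_{k_1}p_{A_a}}{2af'(\varsigma)},
\]
so the two zeros move to opposite sides of the positive $k_1$-axis.
\end{proof}

From now on $k$ is a real scalar, $\widehat f(k,y)=\int\ee^{-\ii kx}f(x,y)\dd x$, and $|\widehat f(k)|_y$ is the $C^{1,1/2}$-norm of $\widehat f(k,\cdot)$ on $[y,y+1]$.

\begin{proposition}\label{fast}
For each $a\in(0,\gamma)$ and all $k,y\in\R$,
\begin{align*}
|\widehat U(k)|_y&\lesssim\jb k^{-4}\jb y^{-2/3}\ee^{-a\min(|k|,1)\max(y,0)},\\
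|\widehat N(k)|_y&\lesssim\jb y^{-2}\ee^{-a\min(|k|,1)\max(y,0)} .
\end{align*}
\end{proposition}
\begin{proof}
\emph{The fixed-point equation.} Choose $a_1$ and $\varepsilon$ much smaller than $\delta_0$, and $a_2\in(0,\gamma)$ larger than $a$ and $a_1$. Let $\mathcal A$ be a small compact neighbourhood of $\{A_{a'}:a_1\le a'\le a_2\}$ consisting of regular matrices. Put $\sigma=\frac53$, $s=\frac{17}{10}$, $X_0=(0,R)$ and
\[
\Pi=\{y>0\},\qquad\mathcal Z=\{|y|<4\varepsilon\jb x\},\qquad\psi=\psi_0\Big(\frac{y}{\varepsilon\jb x}\Big).
\]
For large $R$, $A\in\mathcal A$ and $X\in\mathcal Z$, the point $X_0+AX$ lies in $\mathcal C$, at a distance comparable to $R+|X|$ from its boundary. The transition region of $\psi$ lies in $\mathcal Z$. By Proposition \ref{cone} and Cauchy's estimates, $U_A^\psi$ and $F_A$ are holomorphic in $A\in\mathcal A$ with norm $O(R^{-1/20})$ in $\BB^1_s$.

Cover $\mathcal A$ by finitely many open sets on each of which $\chi$ and $\theta_j$ can be fixed; the operators $T_A$ are then uniformly bounded. There is therefore $\rho>0$ such that, for large $R$,
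\begin{equation}\label{fix}
V=T_A(\NN(V)+F_A)-U_A^\psi
\end{equation}
has a unique solution in the ball of radius $\rho$ in $\BB_\sigma$, and this solution has norm $O(R^{-1/20})$. We fix $R$ large, and then take $\theta\neq0$ small.

\emph{Analytic continuation in $A$.} For $A$ near $\ee^{\ii\theta}A_{a_1}$ the function $W_A=U_A$ is defined on all of $\Pi$ by Proposition \ref{cone}, and
\begin{equation}\label{small}
\|\psi W_A\|_{\BB_\sigma}\le\rho .
\end{equation}
We claim that the holomorphic map $A\mapsto W_A\in C^1(\Pi;E)$ continues analytically along the path $\ee^{\ii\theta}A_{a'}$, $a_1\le a'\le a_2$, with \eqref{small} preserved. By the identity theorem such a continuation coincides with $U_A$ on $\Pi\cap\mathcal Z$, satisfies \eqref{cut} with $V=\psi W_A$, and satisfies
\begin{equation}\label{CR}
\mathrm d_AW_A=(A^{-1}\mathrm dA\,X)\cdot\nabla W_A .
\end{equation}
By Lemma \ref{lem:T}(ii), $\psi W_A$ is then the solution of \eqref{fix}.

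Suppose that the continuation exists for $a'<a_*$, and let $A_*=\ee^{\ii\theta}A_{a_*}$ have zeros $k^1,k^2$. These are independent by Lemma \ref{lem:shear}. Let $z^j(t_j)$ be a holomorphic parametrisation of the curve $\{p=0\}\subset\C^2$ near $A_*^{-T}k^j$, and define $A(t)$ by \eqref{At}. A matrix $A$ near $A_*$ is determined by its two real zeros and by their images under $A^{-T}$. Hence
\[
(t,G)\mapsto A(t)G
\]
is a chart near $A_*$, in which $t$ lies in a small ball $\mathbb B\subset\C^2$ and $G$ is a real matrix near $I$.

Pick $a'<a_*$ close to $a_*$ and write $\ee^{\ii\theta}A_{a'}=A(t_0)G_0$. The zeros belonging to $A(t)G_0$ do not depend on $t$. By Lemma \ref{lem:T}(i), the solution $V_t$ of \eqref{fix} for this matrix is holomorphic on all of $\mathbb B$. The function
\[
\widetilde W_t=V_t+(1-\psi)U_{A(t)G_0},
\]
defined on $\Pi\cup\mathcal Z$, agrees for $t$ near $t_0$ with $W_{A(t)G_0}$ on $\Pi$ and with $U_{A(t)G_0}$ on $\mathcal Z$. It therefore satisfies \eqref{CR} in the $t$-directions for $t$ near $t_0$, and hence for all $t\in\mathbb B$. Now set
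\[
\widetilde W_{A(t)G}(X)=\widetilde W_t(G_0^{-1}GX),\qquad X\in\Pi .
\]
The chain rule shows that this function satisfies \eqref{CR} in all directions. Since the right-hand side of \eqref{CR} is complex-linear in $\mathrm dA$, the function is holomorphic in $A$. It agrees with $W_A$ near $A(t_0)G_0$, because both solve \eqref{CR} and they agree for $G=G_0$. Finally, $\|\psi\widetilde W_A\|_{\BB_\sigma}=O(R^{-1/20})$ with a constant independent of $a_*$, which gives \eqref{small}. The claim follows.

\emph{Conclusion.} Along the path, \eqref{CR} reads $\partial_{a'}W=\ii y\partial_xW$, and the same equation holds for $\NN(W)$. Thus
\[
\widehat W_{\ee^{\ii\theta}A_{a_1}}(k,y)=\ee^{(a_2-a_1)ky}\,\widehat W_{\ee^{\ii\theta}A_{a_2}}(k,y).
\]
On $\Pi$ we have $W=O(\jb X^{-5/3})$ and $\NN(W)=O(\jb X^{-10/3})$, also in the local H\"older norm, uniformly in $\theta$. As $\theta\to0$ the left-hand side tends to $\ee^{-a_1ky}\widehat U(k,R+y)$. For $k<0$ and $y\geq2$ we obtain
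\[
|\widehat U(k)|_{R+y}\lesssim\jb k^2y^{-2/3}\ee^{-a_2|k|y},\qquad|\widehat N(k)|_{R+y}\lesssim\jb k^2y^{-7/3}\ee^{-a_2|k|y},
\]
and the case $k>0$ follows because $U$ is real. This proves the proposition for $y\geq R+2$. For $y\le R+2$ it follows from Lemma \ref{lem:symbol}.
\end{proof}

\section{The long-wave limit}\label{sec:kdv}

\subsection{The slow mode}
Near the origin $p$ is the product of $k_2^2+\kappa(k_1)^2$ and a holomorphic function equal to $1$ at $0$. Since $p=q^2-c^2k_1^2-(\frac13-\beta)q^4+O(q^6)$, we find that
\[
\kappa(k)=\gamma k-\alpha k^3+O(k^5),\qquad\alpha=\frac{(\frac13-\beta)c^4}{2\gamma}>0 .
\]
Choose $b_0>0$ small, and then $k_0\ll b_0$ so that, on $(0,2k_0]$,
\begin{equation}\label{kappa}
\tfrac34\gamma\le\kappa'<\gamma,\qquad-7\alpha k\le\kappa''\le-5\alpha k .
\end{equation}
For $0<k\le2k_0$ the only poles of $M(k,\cdot)$ in $\{|\im k_2|\le3b_0\jb{\re k_2}\}$ are $\pm\ii\kappa(k)$. Thus
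\[
M(k,k_2)=\frac{M_+(k)}{\kappa+\ii k_2}+\frac{M_-(k)}{\kappa-\ii k_2}+M_0(k,k_2),
\]
where $M_\pm=O(k)$, and $M_0$ is holomorphic in that region and (by the maximum principle) uniformly bounded. Equation \eqref{eq} becomes
\begin{equation}\label{duhamel}
\widehat U(k,y)=M_+\ee^{-\kappa y}I(k,y)+\widehat U_{\mathrm f}(k,y),\qquad I(k,y)=\int_{-\infty}^y\ee^{\kappa y'}\widehat N(k,y')\dd y',
\end{equation}
where, as in \eqref{kernel},
\begin{equation}\label{Uf}
|\widehat U_{\mathrm f}(k)|_y\lesssim k\int_y^\infty\ee^{-\kappa(y'-y)}|\widehat N(k)|_{y'}\dd y'+\sup_{y'}\ee^{-b_0|y-y'|}|\widehat N(k)|_{y'} .
\end{equation}
Because $\kappa(k)<\gamma k$, Proposition \ref{fast} shows that $\widehat U$ and $\widehat U_{\mathrm f}$ decay faster than $\ee^{-\kappa y}$. Hence
\begin{equation}\label{vanish}
M_+(k)I(k,\infty)=0,\qquad0<k\le2k_0 .
\end{equation}

Evaluating \eqref{solve} at $(k,\ii\kappa)$ gives
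\begin{equation}\label{residue}
M_+(k)N=-\frac k{2\gamma}\ell(N)\,\mathbf e+O(k^2|N|),\qquad\ell(N)=\int_0^1(P_1+\ii\gamma P_2)\dd\zeta+cB,
\end{equation}
where $\mathbf e\in E$ has components $\eta=c$, $\nabla\eta=0$, $\nabla\Phi=(1,\ii\gamma)$ and $\Phi_\zeta=0$. Let $\NN_2$ be the symmetric bilinear form giving the quadratic part of $\NN$. For $\NN_2(\mathbf e,\mathbf e)$ one has $P=c(1,\ii\gamma)$ and $B=\frac12c^2$. Using also Lemma \ref{lem:dipole}, we obtain the two positive constants
\begin{equation}\label{signs}
b:=\frac{\ell(\NN_2(\mathbf e,\mathbf e))}{4\pi\gamma}=\frac{3c^3}{8\pi\gamma},\qquad d:=\frac1{2\gamma}\ell\Big(\int N\dd X\Big)=\frac{\overline P_1+c\overline B}{2\gamma}.
\end{equation}

\subsection{A uniform estimate}
The constants in Proposition \ref{fast} may blow up as $a\to\gamma$, whereas we need a bound which is uniform in the region $y\sim k^{-3}$. Let $L$ be large, let $Y\geq(8L/\gamma)^{3/2}$, and write $\tilde k=\min(|k|,k_0)$. For $y\geq Y$ and $\frac12\le\lambda\le1$ define
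\begin{gather*}
\Theta(k,y)=\kappa(\tilde k)(y-\tfrac12Y)-H(\tilde ky^{1/3}),\qquad H(u)=\int_0^u\max(L-\tfrac12\alpha s^2,0)\dd s,\\
\mu_\lambda(k,y)=(|k|+y^{-2/3})\jb k^{-4}\ee^{-\lambda\Theta(k,y)},\qquad\vartheta(k,y)=y^{-2/3}\jb{\tilde ky^{1/3}}^{-2}.
\end{gather*}
Using \eqref{kappa} and $H''(u)\geq-\alpha u$, we find for $0<k<k_0$ that
\begin{equation}\label{concave}
\partial_k\Theta\geq\tfrac14\gamma y,\qquad\partial_k^2\Theta\le-\alpha ky,\qquad0\le\partial_y\Theta\le\gamma k .
\end{equation}
In particular $\Theta$ is concave and nondecreasing in $k\geq0$.

\begin{lemma}\label{lem:conv}
For $k>0$ and $y\geq Y$, and with constants independent of $L$, $Y$ and $\lambda$,
\begin{align*}
\int_0^k\mu_\lambda(h)\mu_\lambda(k-h)\dd h&\lesssim\vartheta(k)\mu_\lambda(k),\\
\int_{\R\setminus[0,k]}\mu_\lambda(h)\mu_\lambda(k-h)\dd h&\lesssim y^{-5/3}\mu_\lambda(k)\lesssim\vartheta(k)\mu_\lambda(k).
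\end{align*}
\end{lemma}
\begin{proof}
For $0<h\le\frac12k$, \eqref{concave} gives
\[
\Theta(h)+\Theta(k-h)-\Theta(k)=\int_0^h\big(\Theta'(s)-\Theta'(s+k-h)\big)\dd s\gtrsim\tilde k^2\min(h,\tilde k)\,y,
\]
since the integrand is nonnegative and is at least $\Theta'(\frac14\tilde k)-\Theta'(\frac12\tilde k)$ for $s\le\frac14\tilde k$. The first integral is therefore at most a constant times
\[
\mu_\lambda(k)\int_0^{k/2}(h+y^{-2/3})\jb h^{-4}\ee^{-c_1\tilde k^2\min(h,\tilde k)y}\dd h
\]
for some $c_1>0$. For $k\le k_0$ and $u=ky^{1/3}$ the last integral is bounded by a constant times $\min(y^{-2/3}u^2+y^{-1}u,\,y^{-2/3}u^{-4}+y^{-1}u^{-2})\lesssim\vartheta$. For $k\geq k_0$ it is $O(y^{-5/3})$.

For $h>0$ we have $\Theta(h)+\Theta(k+h)-\Theta(k)\geq\frac14\gamma\tilde hy$. The second integral is therefore at most a constant times
\[
\jb k^{-4}\ee^{-\lambda\Theta(k)}\int_0^\infty(h+y^{-2/3})(k+h+y^{-2/3})\jb h^{-4}\ee^{-\gamma\tilde hy/8}\dd h\lesssim y^{-5/3}\mu_\lambda(k).\qedhere
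\]
\end{proof}

\begin{proposition}\label{uniform}
For suitable $L$ and $Y$, all $k\in\R$ and all $y\geq Y$,
\[
|\widehat U(k)|_y\lesssim\mu_1(k,y),\qquad|\widehat N(k)|_y\lesssim\vartheta\mu_1(k,y).
\]
Moreover $|\widehat U_{\mathrm f}(k)|_y\lesssim y^{-2/3}\mu_1(k,y)$ for $0<k\le2k_0$.
\end{proposition}
\begin{proof}
In this proof all constants are independent of $L$, $Y$ and $\lambda$. Let
\[
K(\lambda)=\sup_{k\in\R,\ y\geq Y}\frac{|\widehat U(k)|_y}{\mu_\lambda(k,y)} .
\]
Since $0\le\Theta\le\gamma\tilde ky$, Proposition \ref{fast} with $a>\lambda\gamma$ shows that $K$ is finite and continuous on $[\frac12,1)$. The same proposition with $a=\frac34\gamma$ shows that $K(\frac12)\le C_0$, and that the frequencies $|k|\geq2k_0$ contribute at most $C_0$ to $K(\lambda)$. Since $U$ is real, it remains to consider $0<k\le2k_0$.

If $K(\lambda)Y^{-2/3}$ is small, we may expand $\NN$ in its Taylor series and apply Lemma \ref{lem:conv} repeatedly to obtain
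\begin{equation}\label{Nbound}
|\widehat N(k)|_y\lesssim K(\lambda)^2\vartheta\mu_\lambda(k,y),\qquad y\geq Y .
\end{equation}
We insert this estimate into \eqref{duhamel} and \eqref{Uf} for $y'\geq Y$, and use Proposition \ref{fast} with $a=\frac34\gamma$ for $y'<Y$.

By \eqref{kappa}, the range $y'<Y$ contributes $O(k\ee^{-\kappa(k)(y-Y/2)})$ to the first term in \eqref{duhamel} and $O(y^{-2}\ee^{-\kappa(k)(y-Y/2)})$ to $\widehat U_{\mathrm f}$. Both are $O(\mu_\lambda)$. The function $\vartheta\mu_\lambda$ decreases in $y$ and its logarithmic derivative is at least $-b_0$, so the range $y'\geq Y$ contributes $O(K^2\vartheta\mu_\lambda)$ to $\widehat U_{\mathrm f}$.

For the remaining term put $u=\tilde ky^{1/3}$ and $u'=\tilde ky'^{1/3}$. Since $\kappa(k)\geq\lambda\kappa(\tilde k)$,
\begin{align*}
&k\int_Y^y\ee^{-\kappa(k)(y-y')}\vartheta\mu_\lambda(k,y')\dd y'\\
&\qquad\lesssim k\ee^{-\lambda\Theta(k,y)}\Big(\int_0^u\ee^{-(H(u)-H(u'))/2}\jb{u'}^{-2}\dd u'+Y^{-1/3}\Big).
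\end{align*}
We have $H'\geq\frac12L$ on $[0,\sqrt{L/\alpha}]$. The part $u'\le\sqrt{L/\alpha}$ of the last integral is thus $O(L^{-1})$, and the rest is $O(L^{-1/2})$.

Altogether, after enlarging $C_0$,
\[
K(\lambda)\le C_0+C(L^{-1/2}+Y^{-1/3})K(\lambda)^2
\]
whenever $K(\lambda)\le3C_0$ and $Y$ is large. For large $L$ and $Y$ it follows by continuity that $K(\lambda)\le2C_0$ for all $\lambda<1$, and hence for $\lambda=1$. The other two estimates were obtained in the course of the argument.
\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}
Fix $L$ and $Y$ as in Proposition \ref{uniform}. Since $H$ is bounded,
\[
\mu_1(k,y)\eqsim(k+y^{-2/3})\ee^{-\kappa(k)y},\qquad0<k\le k_0 .
\]
As $\int_Y^\infty\vartheta\,(k+y^{-2/3})\dd y\lesssim1$, the function $I(k,y)$ is bounded for $0<k\le k_0$ and $-\infty<y\le\infty$. So is
\[
\varpi(k,y):=\frac{1}{2\gamma}\ell(I(k,y)).
\]
By \eqref{vanish} and \eqref{residue},
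\begin{equation}\label{zero}
\varpi(k,\infty)=O(k),
\end{equation}
and by \eqref{duhamel} and Proposition \ref{uniform},
\begin{equation}\label{lead}
\widehat U(k,y)=-k\ee^{-\kappa(k)y}\big(\varpi(k,y)\mathbf e+O(k)\big)+O(y^{-2/3}\mu_1),\qquad y\geq Y.
\end{equation}

Lemma \ref{lem:conv} shows that the cubic and higher terms of $\NN$, and the interactions between frequencies of opposite sign, are of lower order:
\[
\widehat N(k,y)=\frac1{2\pi}\int_0^k\NN_2\big(\widehat U(h,y),\widehat U(k-h,y)\big)\dd h+O\big((y^{-2/3}\vartheta+y^{-5/3})\mu_1\big).
\]
The last term in \eqref{lead} produces an error of the same size. After multiplication by $\ee^{\kappa y}$, these errors have integral $O(y_1^{-2/3})$ over $y\geq y_1$, uniformly in $k$. Furthermore
\[
\kappa(sk)+\kappa((1-s)k)-\kappa(k)=3\alpha s(1-s)k^3(1+O(k^2)),\qquad0\le s\le1,
\]
and $I(k,y_1)\to\int_{y<y_1}N\dd X$ as $k\to0$.

Put $\varpi_k(\tau)=\varpi(k,\tau k^{-3})$. Split the integral defining $I$ at $y_1$, substitute $h=sk$ and $y'=\tau'k^{-3}$, and let first $k\to0$ and then $y_1\to\infty$. In view of \eqref{signs}, for each $\tau\in(0,\infty]$ we obtain
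\begin{equation}\label{limit}
\varpi_k(\tau)=d+b\int_0^\tau\!\!\int_0^1 j(s,\tau')\,\varpi_{sk}(s^3\tau')\,\varpi_{(1-s)k}((1-s)^3\tau')\dd s\dd\tau'+o(1)
\end{equation}
as $k\to0$. Here $j(s,\tau')=s(1-s)\ee^{-3\alpha s(1-s)\tau'}$, which is integrable over $(0,1)\times(0,\infty)$.

Let
\[
D(\tau)=\sup_{0<\tau'\le\tau}\ \limsup_{k\to0}\ \dist\big(\varpi_k(\tau'),[0,\infty)\big),\qquad0<\tau<\infty .
\]
The distance to $[0,\infty)$ is subadditive and positively homogeneous. For a product of two bounded numbers it is at most a constant times the sum of the distances of the factors. Since $b$ and $d$ are positive, \eqref{limit} and Fatou's lemma give
\[
D(\tau)\lesssim\int_0^\tau D(\tau')\dd\tau',
\]
so $D=0$ by Gronwall's inequality. By dominated convergence, the distance from $[0,\infty)$ of the integral in \eqref{limit} with $\tau=\infty$ then tends to zero. We conclude that
\[
\liminf_{k\to0}\re\varpi(k,\infty)\geq d>0,
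\]
which contradicts \eqref{zero}. This proves part (i), and part (ii) follows from it and Proposition \ref{super}.\qed

\end{document}
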